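\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\DEW{\Delta_{\rm EW}}
\def\DHS{\Delta_{\rm HS}}
\def\mh{m_{1/2}}
\def\tst{\tilde t}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Scan-independent lower bounds on fine-tuning in the mSUGRA/CMSSM model with a 125~GeV Higgs boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest values of the fine-tuning measures $\DEW$ and $\DHS$ in the mSUGRA/CMSSM model have so far been estimated from scans, which cannot exclude less tuned points. We derive lower bounds that hold for all $m_0$, $\mh$ and $A_0$, given the Higgs mass and simple sparticle mass limits. They follow from a closed-form solution of the one-loop renormalization group equations with arbitrary top and bottom Yukawa couplings, an inequality for the heavier top squark's tadpole, and the matching condition for the Higgs quartic coupling. If the calculated $m_h$ is to reach 125.2~GeV, then $\DEW>110$ and $\DHS>1400$. If it may fall short by 1 (2)~GeV, then $\DEW>75\ (50)$ and $\DHS>830\ (520)$. Explicit points lie within a factor of two of the bounds. One has $\DHS\simeq720$, indicating that the accepted limit $\DHS\gtrsim10^3$ for $m_h>123$~GeV reflects the range of $A_0/m_0$ that was scanned. We also obtain a bound that needs no high scale model: with a 1~GeV allowance on $m_h$, top squark soft masses in the ratio $1\le m_Q/m_U\le\sqrt2$ imply $\DEW>30$.
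\end{abstract}

\section{Introduction}
\label{sec:intro}

The LHC has measured the Higgs boson mass to be $125.20\pm0.11$~GeV. In simplified models it has also excluded gluinos below about 2.2~TeV and top squarks below about 1.2~TeV~\cite{pdg}. In the minimal supergravity (mSUGRA or CMSSM) model these results place the soft masses far above $M_Z$, so that the weak scale must arise from a cancellation. We ask how mild this cancellation can be.

Baer {\it et al.}~\cite{source} addressed the question with an electroweak measure $\DEW$ and a high scale measure $\DHS$. They scanned $m_0<15$~TeV, $\mh<2$~TeV and $|A_0|<2.5\,m_0$, keeping points with $m_h=123$--$127$~GeV. Their least tuned points had $\DEW=92.4$ and $\DHS=1105$, from which they inferred $\DEW\gtrsim10^2$ and $\DHS\gtrsim10^3$. Related numerical studies appear in Refs.~\cite{siege,prac}. Van Beekveld, Caron and Ruiz de Austri~\cite{bcr} later reached $\DEW=38$, using about $10^8$ spectra and the window $122$--$128$~GeV. Analytic treatments exist for other measures in the general MSSM~\cite{ef,hpr}, but we know of no derivation of a lower bound on $\DEW$ or $\DHS$ in mSUGRA.

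A scan bounds the minimum of a measure from {\it above}. To conclude that the model is fine-tuned one needs a bound from {\it below}, and the drop from 92 to 38 shows how much a scan can depend on its set-up. Here we supply such bounds. Suppose that the calculated Higgs mass may fall short of 125.2~GeV by at most $\epsilon$~GeV. Under the assumptions listed in Sec.~\ref{sec:FT}, every mSUGRA point obeys
\be
\begin{array}{c|ccc}
 & \epsilon=0 & \epsilon=1 & \epsilon=2\\ \hline
\DEW> & 110 & 75 & 50\\
\DHS> & 1400 & 830 & 520
\end{array}
\label{eq:main}
\ee
This goes beyond earlier work in three ways.
\begin{itemize}
\item No upper limit is placed on $m_0$, $\mh$ or $|A_0/m_0|$, and no narrow region can have been missed. For $\epsilon=0$ both bounds exceed the scan minima quoted above. For $\epsilon=1$ the bound on $\DEW$ is twice the lowest of them.
\item For $\epsilon=2$, which corresponds to the window of Ref.~\cite{source}, our numbers are smaller than the ones inferred there. For $\DHS$ this appears unavoidable, since we find a point with $\DHS\simeq720$ outside the scanned range.
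\item The argument for $\DEW$ identifies the ratio of the top squark masses as the obstruction to naturalness. It therefore extends to models other than mSUGRA.
\end{itemize}
The price is that our running above the SUSY scale is at one loop, whereas the scans use two loops. We use no spectrum generator, and every number below can be reproduced with a pocket calculator.

In Sec.~\ref{sec:FT} we define the measures and derive the inequalities that they and the soft terms obey. Section~\ref{sec:plane} turns the Higgs mass into a constraint on top squark masses and mixing. We establish Eq.~(\ref{eq:main}) and its extension in Sec.~\ref{sec:bounds}, compare with explicit points in Sec.~\ref{sec:bm}, and conclude in Sec.~\ref{sec:conclude}.

\section{Fine-tuning}
\label{sec:FT}

Both measures are built from the minimization condition
\be
\frac{M_Z^2}{2}=\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2 ,
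\label{eq:min}
\ee
evaluated at the customary scale $Q^2=m_{\tst_1}m_{\tst_2}$. The measure $\DEW$ is the largest magnitude of any term on the right, in units of $M_Z^2/2$. The loop contribution of each top squark counts as a separate term. The measure $\DHS$ is defined in the same way, after each of $m_{H_u}^2$, $m_{H_d}^2$ and $\mu^2$ has been split into its value at $\Lambda=M_{\rm GUT}$ and its shift under running, such as $\delta m_{H_u}^2$~\cite{source}.

From here on masses are in TeV, so that $M_Z^2/2=4.158\times10^{-3}$. We write $m_Q$ and $m_U$ for the top squark soft masses at $Q$, and define
\be
M_S^2=m_Qm_U,\quad n=\ln M_S^2,\quad r=\frac{m_Q}{m_U},\quad z=-m_{H_u}^2,\quad W=-\delta m_{H_u}^2=m_0^2+z .
\ee
All parameters are real and $m_0^2\ge0$. Our assumptions are as follows.
\begin{enumerate}
\item Above $Q$ we use the one-loop renormalization group equations (RGEs) with the Yukawa couplings $f_t$ and $f_b$. These stay clear of their Landau poles, in the sense that $\rho_{t,b}<6/7$ in Eq.~(\ref{eq:defs}). As in Ref.~\cite{fm} we neglect $f_\tau$. We also neglect the hypercharge difference between the top and bottom equations.\footnote{Both effects reach the top sector only through $f_b$. Even at $\tan\beta=50$ they are of relative order $0.1\times0.15$, the product of the integrals of $f_b^2/8\pi^2$ and $(f_\tau^2+\frac25g_1^2)/8\pi^2$ over $\ln Q$.}
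\item Terms of relative order $m_t^2/M_S^2$ are dropped, so that $Q=M_S$. Electroweak symmetry breaking is used only through its tree level consequences $m_{H_d}^2\ge m_{H_u}^2$ and $\mu^2\ge z$.
\item At $Q$ the gauge couplings take their Standard Model (SM) values, and $f_t\ge0.97\,y$, where $y$ is the SM top Yukawa coupling. The factor 0.97 allows for threshold corrections to $f_t=y/\sin\beta$.
\item We take $\tan\beta\ge3$, $|\mu|\ge0.1$, $M_2\ge0.7$ and $m_U\ge1.2$. The three mass limits represent the LEP2 chargino search, the LHC gluino search with unified gaugino masses, and the LHC top squark search. Compressed spectra with a lighter top squark are not covered.
\item The Higgs mass obeys Eq.~(\ref{eq:higgs}) below, which defines $\epsilon$.
\end{enumerate}

\subsection{Electroweak scale fine-tuning}

Differentiating the larger eigenvalue of the top squark mass matrix with respect to $|h_u^0|^2$ gives the known result~\cite{rns}
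\be
\Sigma_u^u(\tst_2)=\frac{3\,m_{\tst_2}^2}{16\pi^2}\left(\ln\frac{m_{\tst_2}^2}{Q^2}-1\right)
\left[f_t^2-d+\frac{f_t^2A_t^2}{m_{\tst_2}^2-m_{\tst_1}^2}\right].
\label{eq:sigma}
\ee
The $D$-term coefficient $d$ lies between $g'^2/3$ and $g^2/4-g'^2/12\simeq0.09$. For $\tst_1$ the $A_t^2$ term has the opposite sign and can cancel the rest. For $\tst_2$ it cannot, and only the logarithm can suppress the contribution, which it does near $r=e$. Both suppressions are exploited in radiative natural SUSY~\cite{rns,upper}.

Now let $1\le r\le\sqrt2$. The prefactor in Eq.~(\ref{eq:sigma}) is proportional to $M_S^2\,r(1-\ln r)\ge0.924M_S^2$, and the mass splitting is $M_S^2(r-1/r)\le M_S^2/\sqrt2$. Since $\Sigma_u^u(\tst_2)$ enters both measures,
\be
\DEW,\ \DHS\ \ge\ 4.22\left[(f_t^2-0.09)M_S^2+\sqrt2\,f_t^2A_t^2\right].
\label{eq:tad}
\ee
In this range of $r$, raising $m_h$ through mixing increases the fine-tuning, just as raising it through $M_S$ does.

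\subsection{High scale fine-tuning}

Let $g_0$ be the unified coupling, $u=g_0^2\ln(\Lambda/Q)/8\pi^2$ and $Y_a=f_a^2/g_0^2$. A prime on a function of $u$ denotes $d/du$. With $b_i=(\frac{33}5,1,-3)$ and $c_i=(\frac{13}{15},3,\frac{16}3)$, set
\be
\gamma=\sum_i\frac{c_i}{1+b_iu},\qquad H=u\gamma,\qquad k_i=\int_0^u\frac{2\,dv}{(1+b_iv)^3}.
\ee
The one-loop RGEs~\cite{mv} give
\begin{align}
m_{H_u}^2&=m_0^2+K_H\mh^2-3I_t, & m_U^2&=m_0^2+K_U\mh^2-2I_t,\nonumber\\
m_{H_d}^2&=m_0^2+K_H\mh^2-3I_b, & m_Q^2&=m_0^2+K_Q\mh^2-I_t-I_b,
\label{eq:masses}
\end{align}
where $K_H=\frac32k_2+\frac3{10}k_1$, $K_U=\frac83k_3+\frac8{15}k_1$ and $K_Q=\frac83k_3+\frac32k_2+\frac1{30}k_1$. The Yukawa integrals $I_{t,b}$ vanish at $u=0$. They are determined by
\begin{align}
Y_t'&=Y_t(\gamma-6Y_t-Y_b),\nonumber\\
A_t'&=-6Y_tA_t-Y_bA_b-H'\mh,\label{eq:rge}\\
I_t'&=Y_t\left[3m_0^2+(uH)'\mh^2-6I_t-I_b+A_t^2\right],\nonumber
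\end{align}
together with the same equations for $t\leftrightarrow b$.

Define $E=\prod_i(1+b_iu)^{c_i/b_i}$ and $\phi=E^{-1}\int_0^uE\,dv$, and then
\begin{gather}
N=u/\phi,\qquad p=1+H-N,\qquad P=NH-(N-1)^2,\nonumber\\
\rho_a=6Y_a\phi,\qquad D_t=1-\rho_t-\rho_b/6,\qquad D_b=1-\rho_b-\rho_t/6,\label{eq:defs}\\
\bar A=A_0-(N-1)\mh,\qquad B=3m_0^2+P\mh^2 .\nonumber
\end{gather}
The solution of Eq.~(\ref{eq:rge}), for any $f_b/f_t$, is
\be
A_a=D_a\bar A-p\,\mh,\qquad 6I_a=\rho_a\left(B+D_a\bar A^2\right),\qquad a=t,b .
\label{eq:sol}
\ee
The cases $f_b=0$~\cite{ilm} and $f_b=f_t$~\cite{copw} are classic, and the $m_0^2$ dependence for general $f_b$ is due to Feng and Matchev~\cite{fm}. The form~(\ref{eq:sol}) is suggested by treating soft terms as derivatives of the supersymmetric couplings~\cite{kaz}, but it is easily verified directly.

The initial conditions hold because $N=1$ and $p=\rho_a=0$ at $u=0$. From $\phi'=1-\gamma\phi$ one finds
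\be
\phi\rho_a'=\rho_aD_a,\qquad D_t'=-6Y_tD_t-Y_bD_b,\qquad \phi N'=p,\qquad P+\phi P'=(uH)'+p^2 .
\ee
Differentiating Eq.~(\ref{eq:sol}) then gives
\begin{align*}
A_t'&=D_t'\bar A+(1-D_t)\,p\,\mh/\phi-H'\mh,\\
I_t'/Y_t&=(D_tB+\phi D_t'\bar A^2)+\phi P'\mh^2+A_t^2-p^2\mh^2 .
\end{align*}
These reproduce Eq.~(\ref{eq:rge}), because $(1-D_t)/\phi=6Y_t+Y_b$ and $D_tB+\phi D_t'\bar A^2=B-6I_t-I_b$.

By assumption 1, $D_t$ and $D_b$ are positive, so $I_b\ge0$. The quantity that dominates $\DHS$ is
\be
W=\tfrac32\rho_tm_0^2+q,\qquad q\equiv c_M\mh^2+\tfrac12\rho_tD_t\bar A^2=z+c_0m_0^2,
\label{eq:W}
\ee
with $c_M=\frac12\rho_tP-K_H$ and $c_0=1-\frac32\rho_t$. Table~\ref{tab:run} shows that $c_M>0$ at least up to $Q=70$. There $W$ is a sum of three non-negative terms. This removes the concern of Ref.~\cite{source} that an accidental cancellation within $\delta m_{H_u}^2$ might make $\DHS$ very small.

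\begin{table}[t]\centering
\begin{tabular}{l|cccccccc}
\hline
$\ln(Q/m_t)$&0&1&2&2.5&3&3.5&4&6\\
$Q$&0.173&0.469&1.28&2.10&3.47&5.71&9.42&69.6\\ \hline
$g_3^2$&1.358&1.208&1.088&1.037&0.990&0.948&0.909&0.781\\
$g^2$&0.4195&0.4128&0.4063&0.4031&0.3999&0.3968&0.3938&0.382\\
$g'^2$&0.1284&0.1299&0.1314&0.1321&0.1329&0.1337&0.1345&\\
$y^2$&0.870&0.781&0.709&0.678&0.650&0.624&0.600&0.520\\
$100\lambda$&12.617&10.817&9.323&8.666&8.059&7.497&6.974&\\
$\Gamma$&&&4.11&3.12&2.21&1.37&0.58&\\ \hline
$u$&&&0.186&0.180&0.175&0.170&0.165&0.146\\
$N$&&&2.570&2.473&2.397&2.325&2.257&2.024\\
$p$&&&1.217&1.143&1.085&1.031&0.979&0.808\\
$P$&&&4.70&4.30&4.00&3.72&3.47&2.66\\
$K_H$&&&0.470&0.459&0.449&0.440&0.430&0.392\\
$K_U$&&&3.725&3.376&3.114&2.876&2.659&1.985\\
$K_Q$&&&4.098&3.739&3.468&3.221&2.995&2.287\\
$\rho_t$&&&0.600&0.586&0.570&0.555&0.540&0.483\\
$c_M$&&&0.939&0.801&0.690&0.593&0.506&0.250\\
$R$&&&2.91&3.04&3.22&3.40&3.60&\\
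$3c_0\tilde R$&&&0.63&0.76&0.92&1.09&1.27&\\ \hline
\end{tabular}
\caption{Upper block: SM couplings. The first column follows from Ref.~\cite{butt} with $m_h=125.20$~GeV, $m_t=172.57$~GeV and $\alpha_s(M_Z)=0.1180$~\cite{pdg}. The others follow from the two-loop SM RGEs in unit steps of $\ln Q$, with half steps interpolated. Lower block: MSSM coefficients for $f_t=0.97\,y$. We fix $u$ from $g_3^2/g^2=(1+u)/(1-3u)$, take $g_0^2=(1+u)g^2$, and evaluate $\phi$ by five-point quadrature.}
\label{tab:run}
\end{table}

We need three consequences of the solution. Increasing $\rho_t$ raises $c_M$ and lowers both $c_0$ and $(1-\rho_t)/\rho_t$. The inequalities below therefore remain true with the minimal $\rho_t$ of Table~\ref{tab:run}.

{\it Top squark mass ratio.} Since $m_{H_d}^2\ge m_{H_u}^2$, we have $I_t\ge I_b$ and hence $r\ge1$. With assumption 4 this gives $n\ge n_0\equiv0.365$. Eliminating $I_t$ from Eq.~(\ref{eq:masses}),
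\be
m_Q^2=2m_U^2+z-I_b-\left(\tfrac83k_3-3k_2+\tfrac{11}{15}k_1\right)\mh^2 .
\label{eq:ratio}
\ee
This generalizes the focus point relation $m_Q^2\simeq2m_U^2$~\cite{fmm}. The bracket is positive at every scale, by Jensen's inequality, because $k_i$ is convex and decreasing in $b_i$. For $Q\le9.42$ it exceeds 1.89.

Next put $K=K_U-\frac23K_H$, so that $m_U^2=m_0^2+K\mh^2-\frac23W$. Combining $K\mh^2\le m_U^2+\frac23W$ with $m_Q^2-m_U^2\le(K_Q-K_U+\frac13K_H)\mh^2+\frac13W$ gives
\be
m_Q^2\le1.21\,m_U^2+0.48\,W\qquad(Q\le9.42).
\label{eq:ratio2}
\ee

{\it Top squark mixing.} The Cauchy--Schwarz inequality, applied to Eqs.~(\ref{eq:sol}) and (\ref{eq:W}) with $D_t\le1-\rho_t$, gives
\be
A_t^2\le R\,q,\qquad R=\frac{2(1-\rho_t)}{\rho_t}+\frac{p^2}{c_M}\le2.84\,e^{0.053n}.
\label{eq:Aq}
\ee
Alternatively, insert $m_0^2=3m_U^2+2z-3K\mh^2$ into Eq.~(\ref{eq:W}) to obtain
\[
(c_M+3c_0K)\mh^2+\tfrac12\rho_tD_t\bar A^2=3c_0m_U^2+(1+2c_0)z .
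\]
Let $\tilde R$ be $R$ with $c_M$ replaced by $c_M+3c_0K$. The same inequality now gives
\be
A_t^2\le\tilde R\left[3c_0m_U^2+(1+2c_0)z\right]\le(0.56+0.16\,n)M_S^2+3.1\,|z| .
\label{eq:Az}
\ee
The numerical forms in Eqs.~(\ref{eq:Aq}) and (\ref{eq:Az}) are envelopes of Table~\ref{tab:run} for $Q\le9.42$.

{\it Top squark mass scale.} From $M_S^2\le\frac12(m_Q^2+m_U^2)$ and $c_M\mh^2\le q$,
\be
M_S^2\le\frac W2-z+\frac{K_Q+K_U-K_H}{2c_M}\,q,\qquad q\le c_0W+(1-c_0)z .
\label{eq:MS}
\ee

\section{The Higgs mass in the $M_S$ vs.\ $X_t$ plane}
\label{sec:plane}

We match the SM potential $\lambda|H|^4$ to the MSSM at $Q=M_S$. The one-loop thresholds are given in Eqs.~(8)--(13) of Ref.~\cite{bgss}, whose $\lambda$ is twice ours. We keep the top squark terms and the electroweakino logarithms, evaluated at large $\tan\beta$. Let $\Gamma=16\pi^2[\lambda-(g^2+g'^2)/8]$, with $\lambda$ the measured coupling run up to $Q$. Our Higgs mass condition is
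\be
\Gamma+2\pi^2(g^2+g'^2)\sin^22\beta\ \le\ y^4s+\Omega+0.4\,\epsilon ,
\label{eq:higgs}
\ee
where
\begin{align}
\Omega&=0.142\ln\frac{M_S^2}{\max(\mu^2,M_2^2)}+0.027\ln\frac{M_S^2}{M_2^2}+0.015\ln\frac{M_S^2}{\mu^2},\label{eq:omega}\\
s&=\left(3-\frac{\eta}{y^2}\right)w-\frac{\tilde F_2}{4\tilde F_1^2}\,w^2-\frac{3g^2-5g'^2}{4y^2}\,L .\label{eq:s}
\end{align}
Here $L=\ln r$, $X_t=A_t-\mu\cot\beta$, $x=|X_t|/M_S$ and $w=\tilde F_1x^2$. The loop functions are
\begin{gather*}
\tilde F_1=\frac L{\sinh L},\qquad \frac{\tilde F_2}{\tilde F_1^2}=\frac{3(L\coth L-1)}{L^2},\qquad
\eta=\frac{3g'^2\tilde F_3+3g^2\tilde F_4+(g^2+g'^2)\tilde F_5}{8\tilde F_1},\\
\tilde F_4=\frac{2r(r^2-1-2L)}{(r^2-1)^2},\qquad \tilde F_3=\frac{4\tilde F_4(1/r)-\tilde F_4(r)}3,\qquad
\tilde F_5=\frac{3r(1-r^4+4r^2L)}{(1-r^2)^3}.
\end{gather*}
The three coefficients in $\Omega$ are $-\tilde\beta_\lambda/4$ in the notation of Ref.~\cite{bgss}, $g^4/6$ and $(g^4+g'^4)/12$.

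A change of 1~GeV in $m_h$ shifts $\lambda(m_t)$ by 0.00206~\cite{butt}, and running amplifies this by a factor 1.15--1.27. The resulting shift in $\Gamma$ is about 0.4. Equation~(\ref{eq:higgs}) thus says that the calculated Higgs mass is at least $(125.2-\epsilon)$~GeV.

The allowance $\epsilon$ must cover everything not displayed. At one loop, in the units of $\Gamma$, this is mainly a scheme conversion term ($-0.06$), non-logarithmic electroweakino terms (about $-0.04$ to $-0.2$), and logarithms of the other scalar masses (about $0.08\ln(\tilde m^2/M_S^2)\lesssim0.1$). These tend to cancel or to lower $m_h$. Two-loop thresholds and the error on $m_t$ each typically contribute up to about 1~GeV; see Refs.~\cite{bgss,unc}. We regard $\epsilon=1$ as realistic and $\epsilon=2$ as cautious. This is an estimate, which is why we quote results for each $\epsilon$.

For $n_0\le n\le4$, Table~\ref{tab:run} is described by
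\be
\Gamma=4.61-1.056\,n+0.036\,n^2,\qquad y^4=0.523\,e^{-0.0855n},
\label{eq:fit}
\ee
to within 0.01 and $0.5\%$ respectively. For $\tan\beta\ge3$ the second term of Eq.~(\ref{eq:higgs}) exceeds $33\cot^2\beta$.

We also need upper bounds on $s$ for $1\le r\le2$. In this range
\[
\tilde F_1\le e^{-0.16L^2},\qquad \tilde F_2/\tilde F_1^2\ge1-L^2/15,\qquad \eta\ge0.264-0.03L .
\]
Together with $y^2\le0.713$, these give
\be
s\le2.63\,w-\tfrac14w^2+L(0.042\,w-0.178)+\tfrac1{60}L^2w^2 .
\label{eq:sL}
\ee
Let $\sigma(w)=2.66w-0.242w^2$ up to its maximum at $w\simeq5.5$, and let $\sigma$ be constant beyond. Our first bound follows at once:
\be
s\le\sigma(x^2)\le0.24+2.18\,x^2,\qquad 0\le\frac{d\sigma(x^2)}{dx}\le4.81 .
\label{eq:s1}
\ee
The second is suited to large mixing. If $x\le\bar x$ and $\bar x^2\ge0.4$, then
\be
s\le7.19+\kappa\ln(\bar x^2/5.4)\qquad\text{for any }0\le\kappa\le2.2 .
\label{eq:s2}
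\ee

It suffices to prove Eq.~(\ref{eq:s2}) for the two extreme values of $\kappa$. For $\kappa=0$, note that the right side of Eq.~(\ref{eq:sL}) is convex in $L$. Its maxima over $w$ at $L=0$ and $L=\ln2$ are 6.92 and 7.18.

For $\kappa=2.2$ the claim reads $s\le3.48+2.2\ln\bar x^2$. When $x^2<0.4$ it follows from Eq.~(\ref{eq:s1}). Otherwise $w>0.36$, and
\[
s-2.2\ln x^2\le h(w)+L(0.042\,w-0.178)+L^2\left(\tfrac1{60}w^2-0.352\right),
\]
where $h=2.63w-\frac14w^2-2.2\ln w$. On $w>0.36$ the largest value of $h$ is $h(4.216)=3.479$. For $w\le4.216$ neither $L$ term is positive. For $w=4.216+v$ with $v>0$, the right side is at most
\[
3.479-0.055L^2+(0.042L+0.141L^2)v-0.18v^2\le3.479-0.027L^2 ,
\]
which completes the proof.

In each application, Eq.~(\ref{eq:higgs}) will reduce to an upper limit on the function
\be
G_C(n)=\frac{C-1.24\,n+0.036\,n^2}{0.523\,e^{-0.0855n}}
\ee
for some constant $C<5$. Its second derivative has the sign of $-0.140+0.0073C+0.0033n+0.0003n^2$, so $G_C$ is concave for $n_0\le n\le4$. A concave function that exceeds a convex one at both ends of an interval exceeds it throughout. This is what lets us exclude the entire parameter space by checking a few numbers.

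\section{Bounds over mSUGRA parameter space}
\label{sec:bounds}

Let $\Delta_0$ be an entry of Eq.~(\ref{eq:main}) and put $T=\Delta_0M_Z^2/2$. We suppose that the corresponding measure is at most $\Delta_0$ and derive a contradiction.

\subsection{The bound on $\DEW$}

Here $|z|\le T$ and $\mu^2\le T$, with $T\le0.46$.

If $M_S>9.42$, Eq.~(\ref{eq:ratio}) gives $r^2<2.01$. Equation~(\ref{eq:tad}) then holds with negligibly changed constants. Its right side increases with $M_S$ and already exceeds 170, so this case is excluded.

If $M_S\le9.42$, then $\mh=(1+u)M_2>0.81$, and the last term of Eq.~(\ref{eq:ratio}) outweighs $z$. Hence $r\le\sqrt2$ and Eq.~(\ref{eq:tad}) applies. It gives $\DEW>111$ for $n>4$, so we may take $n\le4$.

We now have two upper bounds on $A_t^2/M_S^2$. They come from Eq.~(\ref{eq:Az}), and from Eq.~(\ref{eq:tad}) with $f_t^2\ge0.68\,e^{-0.0427n}$:
\be
w_1(n)=0.56+0.16\,n+3.1\,Te^{-n},\qquad w_2(n)=0.247\,\Delta_0\,e^{-0.957n}-0.596 .
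\label{eq:w12}
\ee
In particular $n$ cannot exceed the zero $n_2$ of $w_2$.

The mass limits give $\Omega\le0.184n+0.190$. By Eq.~(\ref{eq:s1}), the difference between $X_t$ and $A_t$ raises $y^4\sigma$ by at most $4.81y^4|\mu|\cot\beta/M_S\le1.39\cot\beta$. Against this stands the tree level term, and $1.39\cot\beta-33\cot^2\beta<0.015$. Equation~(\ref{eq:higgs}) therefore requires
\be
G_C(n)\le\sigma(A_t^2/M_S^2),\qquad C=4.405-0.4\,\epsilon .
\label{eq:EWreq}
\ee

Split $[n_0,n_2]$ at the point $n_1$ given in Table~\ref{tab:check}. Below $n_1$, bound the right side by $0.24+2.18w_1(n)$, which is convex. Above $n_1$, bound it by $\sigma(w_2(n))$. This is also convex: its second derivative has the sign of $2.66-0.484(2w_2+0.596)$, and $w_2<1.2$ there. Table~\ref{tab:check} shows that $G_C$ exceeds these bounds at $n_0$, $n_1$ and $n_2$. Hence Eq.~(\ref{eq:EWreq}) fails everywhere, which establishes the first row of Eq.~(\ref{eq:main}).

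Stronger gaugino limits are easy to include. If $M_2\ge2.3$, the bound on $\Omega$ drops by 0.40. One then has $\DEW>110$ for $\epsilon=1$ and $\DEW>75$ for $\epsilon=2$.

\begin{table}[t]\centering
\begin{tabular}{lccc|c|cc|cc}
\hline
&$\epsilon$&$\Delta_0$&$C$&at $n_0$&$n_1$&at $n_1$&$n_2$&at $n_2$\\ \hline
$\DEW$&0&110&4.405&$7.81>3.73$&2.90&$2.72>2.64$&3.991&$0.08>0$\\
&1&75&4.005&$7.02>3.05$&2.54&$2.58>2.51$&3.591&$0.04>0$\\
&2&50&3.605&$6.23>2.56$&2.15&$2.54>2.38$&3.167&$0.10>0$\\ \hline
$\DHS$&0&1400&4.837&$8.66>8.20$&1.182&$7.24>7.19$&3.309&$2.86>2.76$\\
&1&830&4.354&$7.71>7.52$&0.629&$7.24>7.19$&2.786&$2.86>2.70$\\
&2&520&3.881&$6.77>6.71$&--&--&2.319&$2.80>2.64$\\ \hline
\end{tabular}
\caption{End point checks. In each inequality the left side is $G_C$ and the right side is the upper limit that the Higgs mass would require it to obey. Where two limits meet at $n_1$, the larger is shown.}
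\label{tab:check}
\end{table}

\subsection{The bound on $\DHS$}

Now $z\le W\le T\le5.83$, and $\mu^2\le\mu^2(\Lambda)+|\delta\mu^2|\le2T$.

If $M_S>69.6$, Eq.~(\ref{eq:ratio}) again gives $r^2<2.01$, and Eq.~(\ref{eq:tad}) gives $\DHS>7000$. If $M_S\le69.6$, Eq.~(\ref{eq:MS}) gives $M_S^2\le7.3W<43$. So only $M_S<9.42$ remains, and there Eq.~(\ref{eq:ratio2}) gives $r<2$.

Light higgsinos raise $m_h$, but through $z\le\mu^2$ they also limit $A_t$ and $M_S$. To compare the two effects, define
\[
\zeta=\min(1,\mu^2/T),\qquad T_*=\tfrac13(1+2\zeta)T\equiv Te^{-\theta}.
\]
Then $z\le\zeta T$ and $\mu^2\le2T_*$. For $Q\le9.42$ we have $c_0\le0.19$, and the coefficient of $q$ in Eq.~(\ref{eq:MS}) is at most 5.17. Therefore
\be
q\le T_*,\qquad M_S^2\le(1.49+3.19\,\zeta)T\le4.7\,T_* .
\ee
In particular $n\le n_2\equiv\ln(4.7T)$.

From Eq.~(\ref{eq:Aq}), $|X_t|\le\sqrt{RT_*}\,(1+0.835\cot\beta)$. We may thus use Eq.~(\ref{eq:s2}) with
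\be
\ln\bar x^2=\ln(2.84\,T)-0.947\,n-\theta+1.67\cot\beta ,
\ee
since $\bar x^2\ge2.84/4.7>0.4$.

For the electroweakinos, write $\Omega\le0.184n+0.020-0.157\ln T+\omega$, where
\[
\omega=0.142\ln\frac T{\max(\mu^2,M_2^2)}+0.015\ln\frac T{\mu^2}.
\]
We claim that $\omega\le\theta/2$. As a function of $\ln(1/\zeta)$, $\theta$ is concave and increasing, vanishes at the origin, and equals 0.943 at $\zeta=0.084$. For $\zeta\ge0.084$ this gives $\omega\le0.157\ln(1/\zeta)\le0.42\,\theta$. For smaller $\zeta$ the mass limits give $\omega\le0.45<\theta/2$.

Since $y^4>0.39$ for $n\le n_2$, any $\kappa\ge1.3$ makes $\omega-\kappa y^4\theta\le0$. Light higgsinos therefore lose at least as much as they gain. The $\tan\beta$ dependence contributes at most $1.87\cot\beta-33\cot^2\beta<0.03$. Equation~(\ref{eq:higgs}) thus requires, for every $\kappa$ between 1.3 and 2.2,
\be
G_C(n)\le7.19-0.947\,\kappa\,(n-n_1),
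\label{eq:HSreq}
\ee
where $C=4.56+0.157\ln T-0.4\,\epsilon$ and $n_1=\ln(2.84T/5.4)/0.947$.

Take $\kappa=1.3$ for $n\le n_1$ and $\kappa=2.2$ for $n\ge n_1$. (For $\epsilon=2$ only the second interval occurs.) The right side is linear on each interval, and Table~\ref{tab:check} shows that Eq.~(\ref{eq:HSreq}) fails at all end points. It therefore fails everywhere, which establishes the second row of Eq.~(\ref{eq:main}).

\subsection{Beyond mSUGRA}

The bound $w_2$ and Eq.~(\ref{eq:EWreq}) make no reference to the GUT scale. Consider any MSSM spectrum with $1\le r\le\sqrt2$ that obeys assumptions 3--5 with $\epsilon=1$, and suppose that $\DEW\le30$.

Equation~(\ref{eq:w12}) gives $n\le2.634$ and $A_t^2/M_S^2\le4.63\,e^{-0.957(n-n_0)}$. Apply Eq.~(\ref{eq:s2}) with $\kappa=2.2$. The $\mu\cot\beta$ term adds at most $0.31\cot\beta$ to $y^4s$, which is less than we allowed for above. The Higgs mass then requires
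\[
G_{4.005}(n)\le6.86-2.10\,(n-n_0).
\]
This fails at $n_0$, where $7.02>6.86$, and at $n=2.634$, where $2.37>2.10$. By concavity it fails in between, and so
\be
1\le m_Q/m_U\le\sqrt2\quad\Longrightarrow\quad\DEW>30 .
\label{eq:general}
\ee
The value 30 is the usual threshold for naturalness~\cite{upper}.

This covers many non-universal models. Suppose that at the GUT scale $m_Q^2=m_U^2=m_0^2$ and $m_{H_u}^2=m_{H_d}^2\le m_0^2$, and that the hypercharge trace vanishes. Let the trilinear couplings be arbitrary, subject to $I_b\ge0$. Let the GUT scale gaugino masses obey $|M_1|\le2.5|M_2|$ and $|M_2|\le1.6|M_3|$.

Equation~(\ref{eq:masses}) then holds with $k_i\mh^2\to k_iM_i^2$ and the new Higgs boundary value. The limit on $M_1$ preserves $r\ge1$. Equation~(\ref{eq:ratio}) acquires the term $m_{H_u}^2(\Lambda)-m_0^2\le0$. For $M_S\le9.42$ its gaugino term is larger than 0.14 in magnitude, while $\DEW\le30$ would need $z\le0.125$. Hence $r\le\sqrt2$, and by Eq.~(\ref{eq:general}) no such model with $M_S\le9.42$ has $\DEW\le30$. This explains why the natural solutions found in scans have $m_{H_u}(\Lambda)>m_0$~\cite{siege,prac}.

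\section{Low fine-tuning mSUGRA benchmarks}
\label{sec:bm}

Table~\ref{tab:bm} lists four points evaluated from Eqs.~(\ref{eq:masses}), (\ref{eq:sol}) and (\ref{eq:higgs}). They test our approximations and show how much the inequalities give away. They play no part in the derivation.

\begin{table}[t]\centering
\begin{tabular}{lcccc}
\hline
&HS1&HS2&HS3&EW2\\ \hline
$m_0$&1.472&0.60&0.80&8.2\\
$\mh$&0.711&0.90&1.48&0.82\\
$A_0$&$-3.157$&$-2.64$&$-3.55$&10.39\\
$\tan\beta$&34.1&20&20&20\\ \hline
$Q$ used in Table~\ref{tab:run}&1.28&1.28&2.10&5.71\\
$\rho_b$&0.20&0.07&0.066&0.06\\
$m_U$&0.97&1.06&1.80&4.94\\
$m_Q$&1.40&1.53&2.45&6.65\\
$A_t$&$-2.43$&$-2.67$&$-4.00$&3.20\\
$\mu$&1.51&1.62&2.36&0.64\\ \hline
$\epsilon$ needed&2.3&2.1&0.9&1.0\\
$\DHS$&1070&720&1490&$1.6\times10^4$\\
$\DEW$&545&630&1340&114\\ \hline
\end{tabular}
\caption{Benchmark points, with masses in TeV. The inputs of HS1 are from Ref.~\cite{source}. For the HS points we set $\mu^2=z$. For EW2, $A_0$ is adjusted to give $m_{H_u}^2\simeq0.42$, and $\mu$ follows from Eq.~(\ref{eq:min}) with third generation squark loops.}
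\label{tab:bm}
\end{table}

Point HS1 is the point of lowest $\DHS$ in Ref.~\cite{source}. The two-loop calculation there, with $m_t=173.2$~GeV, gave $\DHS=1105$, $\DEW=583$, $\mu=1.55$ and $m_h=123.2$~GeV. Our formulae reproduce the first three to within 7\% and give $m_h\simeq122.9$~GeV. The point of lowest $\DEW$ in Ref.~\cite{source} has $m_{\tst_2}/m_{\tst_1}=1.36$, below $\sqrt2$ as Eq.~(\ref{eq:ratio}) demands.

Point HS2 has a slightly heavier Higgs boson than HS1, and a value of $\DHS$ smaller by a third. Its gluino is near 2~TeV. Its smaller $\tan\beta$ makes the SUSY contribution to $B_s\to\mu^+\mu^-$ smaller than at HS1. To first order in $f_\tau^2$ the lighter stau is near 0.49~TeV, above the 0.40~TeV bino. Within our accuracy HS2 thus meets the conditions of Ref.~\cite{source}, but its $A_0/m_0=-4.4$ lies outside the range scanned there. Like HS1, it has a top squark somewhat below the limit in assumption 4.

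Points HS3 and EW2 satisfy all our assumptions. For $\epsilon=1$ they bracket the true minima:
\be
75<\min\DEW\lesssim115,\qquad 830<\min\DHS\lesssim1500 .
\ee
Finally, our bound on $\DEW$ falls by a factor of 1.5 for each GeV of allowance. Extrapolating this to $m_h=122$~GeV gives about 30, consistent with the value 38 found in Ref.~\cite{bcr}.

\section{Concluding Remarks}
\label{sec:conclude}

We have derived lower bounds on $\DEW$ and $\DHS$ that hold throughout mSUGRA parameter space, subject to the assumptions of Sec.~\ref{sec:FT}. They are $\DEW>110$ and $\DHS>1400$ if the calculated Higgs mass must reach its measured value, and $\DEW>75$ and $\DHS>830$ with a 1~GeV allowance. The latter pair cannot be improved by as much as a factor of two.

Each bound has a simple origin. For $\DEW$, scalar mass universality and small $|m_{H_u}^2|$ force $m_Q/m_U\le\sqrt2$. The tadpole of the heavier top squark then grows with both the masses and the mixing that are needed to lift $m_h$. For $\DHS$, the shift $-\delta m_{H_u}^2$ is a positive quadratic form in the inputs, and it bounds both $A_t^2$ and $M_S^2$.

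The inequalities are derived at the stated perturbative order. We have not bounded the two-loop running of the soft terms, although the comparison at HS1 suggests that its effect is modest. A two-loop study of the region $A_0/m_0<-2.5$ would test point HS2 directly. The largest uncertainty is in the calculation of $m_h$, where each GeV changes the bounds by a factor of 1.5--1.7.

\end{document}
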